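# Exact spectrum and relic abundance of gravitationally produced vector dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive vector field with only gravitational interactions is produced by inflation and can be the dark matter. Analytic predictions for its abundance are obtained by matching asymptotic regimes, which leaves an uncontrolled factor. We determine this factor for $m_X\ll H_{\rm I}$ when de Sitter inflation is followed by reheating with equation of state $-1/3<w<1$ and then by radiation domination. For every $w$, the late-time spectrum of a heavy vector is the squared modulus of the spectral determinant of a radial anharmonic oscillator. For a light vector we obtain the spectrum, the abundance and the leading reheating correction in closed form. The customary coefficient $3/2$ is replaced by $(2\pi)^{-1/2}\int_0^\pi\sqrt{\sin u}\,du/u\simeq1.1815$. For a heavy vector the matching estimate is too large by more than a factor of two at $w=0$, too large by an unbounded factor as $w\to-1/3$, and too small by a factor $4/\pi$ as $w\to1$.

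## 1 Introduction

Dark matter (DM) has so far been seen only through gravity, so it is natural to ask whether gravity also produced it. Graham, Mardon and Rajendran [1] showed that this can happen for a massive vector. Inflation excites its longitudinal polarization, with a spectrum that peaks at short scales and evades the isocurvature bounds. A matter-dominated reheating era was included in [2, 3]. Ahmed, Grzadkowski and Socha [4] treated a general equation of state $w$.

Let $m\equiv m_X$ be the vector mass, and let $H_{\rm I}$ and $H_{\rm rh}$ be the Hubble rates during inflation and at the end of reheating. With $a_\star$ defined by $H(a_\star)=m$, the late-time number density can be written as

$$
n_X=\mathcal C\,\frac{mH_{\rm I}^2}{8\pi^2}\Big(\frac{a_\star}{a}\Big)^3 . \tag{1.1}
$$

The relic abundance of Ref. [4] corresponds to

$$
\mathcal C\approx\frac12+\frac{1+3w}{3(1-w)}\quad(m>H_{\rm rh}),\qquad
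\mathcal C\approx\frac32+\frac{1+3w}{3(1-w)}\sqrt{\frac m{H_{\rm rh}}}\quad(m<H_{\rm rh}). \tag{1.2}
$$

These expressions join power laws at the peak of the spectrum, where none of them is valid. A later matching calculation for radiation domination again gave $\mathcal C\approx1.50$ [5]. More accurate spectra have come from numerical integration in specific cosmologies [1, 3, 6, 7].

The closest analytic work is that of Prokopec and Valkenburg [8] on a massive two-form, which is dual to the massive vector. They found the simple mode equation (2.3) below and solved it in the radiation era with Whittaker functions. They approximated the momentum integral, obtaining $\mathcal C\approx1.35$, and solved the matter-era equation analytically only in asymptotic regions.

In this work we compute $\mathcal C$ with controlled errors in the cosmology of Ref. [4]. We combine the mode equation of [8] with the theory of spectral determinants of anharmonic oscillators [9, 10]. The new results are:

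- the spectrum of a heavy vector for every $w$, Eq. (2.16);
- the light-vector abundance in closed form, including the term of order $\sqrt{m/H_{\rm rh}}$ for every $w$, Eqs. (3.8)–(3.10);
- the exact behavior of the heavy-vector abundance at both ends of the range of $w$, and two-sided bounds at $w=0$, Eqs. (3.4)–(3.6).

Section 2 derives the spectrum and Sec. 3 the relic abundance. We conclude in Sec. 4. The appendices contain the bounds at $w=0$ and the evaluation of the light-vector constant. No numerical solution of the mode equation is used.

## 2 Vector DM production in the expanding universe

We consider a minimally coupled Proca field in the metric $ds^2=a^2(d\tau^2-d\vec x^{\,2})$. Define

$$M=am,\qquad \omega^2=k^2+M^2,\qquad Z=M^2/\omega,\qquad \mathcal H=a'/a .$$

After the temporal component is eliminated, a longitudinal mode $X$ has the Lagrangian $\frac12(M^2|X'|^2/\omega^2-M^2|X|^2)$ [1]. Hamilton's equations are

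$$
X'=\frac{\omega}{Z}\,\Pi,\qquad \Pi'=-\omega Z X . \tag{2.1}
$$

The Hamiltonian of the mode is $\omega I/2$, with $I$ defined below. The final occupation number $N_k$ and the number density follow from

$$
I=Z|X|^2+\frac{|\Pi|^2}{Z},\qquad N_k+\frac12=\frac{I(\infty)}2,\qquad a^3n_X=\frac1{2\pi^2}\int_0^{k_e}k^2N_k\,dk . \tag{2.2}
$$

As in [4], we count only longitudinal modes that left the horizon during inflation, $k<k_e=a_eH_{\rm I}$.

The rescaled momentum $\chi=\Pi/M$ satisfies

$$
\chi''+\big(\omega^2+\mathcal H'-\mathcal H^2\big)\chi=0,\qquad X=-\frac{\chi'+\mathcal H\chi}{M}. \tag{2.3}
$$

This is the two-form equation of [8]. Its advantage is that $k^2$ enters linearly, as an eigenvalue does.

**Cosmological evolution.** De Sitter inflation ends at $\tau_e$. During reheating $a\propto\tau^p$, and we use the abbreviations

$$
p=\frac2{1+3w}>\frac12,\qquad \sigma=\frac1{p+1}. \tag{2.4}
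$$

Radiation domination starts at $\tau_{\rm rh}$. Both $a$ and $H$ are continuous. We set $k_\star=a_\star m$, $k_{\rm rh}=a_{\rm rh}H_{\rm rh}$, $\kappa=k/k_\star$ and $\gamma=\sqrt{H_{\rm rh}/H_{\rm I}}$. Constants implied by $O$, $\lesssim$ and $\asymp$ (bounded ratio in both directions) depend only on $w$.

After inflation, $(1/\mathcal H)'$ equals $1/p$ or $1$. Hence $\mathcal H$ decreases and $M^2\mathcal H$ increases. Differentiating the right-hand sides shows that

$$
\int_{\tau_0}^\tau M^2d\tau\le\frac{M^2}{\mathcal H},\qquad
\int_{\tau_0}^\tau\frac{d\tau}{M^2}\lesssim\frac1{M_0^2\mathcal H_0},\qquad
\int_{\tau_0}^\tau\frac{d\tau}{\mathcal H}\lesssim\frac1{\mathcal H^2}, \tag{2.5}
$$

where the subscript $0$ denotes the value at $\tau_0$.

### 2.1 Longitudinal modes during inflation

In de Sitter space $\mathcal H'=\mathcal H^2$. Put $s=1/\mathcal H$ and $\mu=m/H_{\rm I}$, so that $M=\mu/s$. The Bunch–Davies solution of (2.3) is $\chi=f e^{iks}/\sqrt{2k}$, where

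$$
f(s)=1-\int_s^\infty\frac{e^{2ik(s'-s)}-1}{2ik}\,\frac{\mu^2}{s'^2}\,f(s')\,ds' .
$$

The first fraction is bounded by $\min(s',1/k)$, and its $s$-derivative by $1$. Iterating the equation gives, at the end of inflation,

$$|f-1|\le e^{\delta_{\rm I}}-1,\qquad |f'|\le\mu^2k_e e^{\delta_{\rm I}},\qquad \delta_{\rm I}=\mu^2\big[1+\ln(k_e/k)\big].$$

For $\delta_{\rm I}\le1$, Eq. (2.3) then gives

$$
X(\tau_e)=X_{\rm in}\big[1+O(\delta_{\rm I})\big],\qquad
\Pi(\tau_e)=X_{\rm in}\,O\Big(\frac{M_e^2}{k_e}\Big),\qquad
|X_{\rm in}|^2=\frac{H_{\rm I}^2}{2km^2}\Big(1+\frac{k^2}{k_e^2}\Big). \tag{2.6}
$$

Modes with $\delta_{\rm I}>1$ have $k<k_e e^{1-1/\mu^2}$. The upper bounds below hold for them with an extra factor $e^{2\delta_{\rm I}}\propto k^{-2\mu^2}$, so their contribution to $n_X$ is exponentially small.

### 2.2 Longitudinal modes after inflation

Continue the reheating power law back to $\tau=0$. We call the solution with $X(0)=1$ and $\Pi(0)=0$ *regular*, and define the transfer function by

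$$
\mathcal T(\kappa)=I_{\rm reg}(\infty)/k_\star . \tag{2.7}
$$

We first show that $\mathcal T$ determines $N_k$, and then compute it.

**Adiabatic stage.** We use the standard first-order improvement of an adiabatic invariant. Equation (2.1) implies

$$
\hat I\equiv I+\xi\,{\rm Re}(X\Pi^*),\qquad \hat I'=\xi'\,{\rm Re}(X\Pi^*),\qquad \xi\equiv\frac{Z'}{\omega Z}. \tag{2.8}
$$

For the longitudinal mode, $\xi=(\mathcal H/\omega)(1+k^2/\omega^2)$ decreases monotonically to zero. Since $|{\rm Re}(X\Pi^*)|\le I/2$, the ratio ${\rm Re}(X\Pi^*)/\hat I$ lies between $-1/(2-\xi)$ and $1/(2+\xi)$. Integrating from any time with $\xi<2$ gives

$$
\frac{\hat I(\tau)}{1+\xi(\tau)/2}\le I(\infty)\le\frac{\hat I(\tau)}{1-\xi(\tau)/2}. \tag{2.9}
$$

Let $\tau_k$ and $\tau_1$ be the times at which $\omega=\mathcal H$ and $\omega=2\mathcal H$. Because $\tau_k\le\tau_\star$, the rate $\mathcal H_k=\mathcal H(\tau_k)$ obeys

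$$\max(k,k_\star)\le\mathcal H_k\le(k^2+k_\star^2)^{1/2}.$$

At $\tau_1$ we have $\xi\le1$, so (2.9) gives $\frac13\le I(\infty)/I(\tau_1)\le3$. Between $\tau_k$ and $\tau_1$, $\mathcal H$ falls by at most a factor of two, so $Z$ changes by a bounded factor. Also $|I'/I|\le Z'/Z$. Therefore $I(\infty)\asymp I(\tau_k)$ for every solution.

**Frozen stage.** For the regular solution, $P=-\Pi/X$ satisfies $P'=M^2+\omega^2P^2/M^2$. For $\tau\le\tau_k$ it follows that

$$
\int_0^\tau M^2d\tau\le P\le\frac{M^2}{\mathcal H}. \tag{2.10}
$$

The upper bound holds near $\tau=0$. It cannot be crossed, because at equality $P'\le2M^2<(M^2/\mathcal H)'$.

Now $-X'/X=\omega^2P/M^2$, so (2.5) gives $|\ln X|\lesssim\omega^2/\mathcal H^2$. In addition $|\Pi|\le ZX$. Hence

$$
\mathcal T\asymp Z(\tau_k)/k_\star . \tag{2.11}
$$

This confirms the broken power laws of [4] up to $w$-dependent factors.

**Matching to inflation.** Take a time $\tau_0\le\tau_k$ and a number $\delta\ge(k^2+k_\star^2)/\mathcal H_0^2$. We claim that

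$$
X(\tau_0)=1+O(\delta),\quad \Pi(\tau_0)=O\Big(\frac{M_0^2}{\mathcal H_0}\Big)
\quad\Longrightarrow\quad I(\infty)=k_\star\mathcal T\,\big[1+O(\delta)\big]. \tag{2.12}
$$

The regular solution satisfies these conditions. Let $(\Delta X,\Delta\Pi)$ be the difference from it, and let $D(\tau)$ be the maximum of $|\Delta X|$ on $[\tau_0,\tau]$. For $\tau\le\tau_k$ we have $\omega\le\mathcal H_k$, so (2.1) and (2.5) give

$$
|\Delta\Pi|\le|\Delta\Pi_0|+\frac{M^2D}{\mathcal H},\qquad
D\le|\Delta X_0|+\mathcal H_k^2\int_{\tau_0}^\tau\Big(\frac{|\Delta\Pi_0|}{M^2}+\frac D{\mathcal H}\Big)d\tau .
$$

Grönwall's inequality and (2.5) yield $D(\tau_k)\lesssim\delta$. Since $M^2\mathcal H$ increases, $|\Delta\Pi|/Z\lesssim\delta$ at $\tau_k$ as well. The difference therefore has $I(\infty)\lesssim\delta^2Z(\tau_k)\asymp\delta^2k_\star\mathcal T$. As $\sqrt{I(\infty)}$ is a norm on solutions, (2.12) follows for $\delta\lesssim1$. If instead $\tau_k<\tau_0\le\tau_1$, then $\delta>1$, and (2.12) is only an upper bound, which follows from $I(\tau_0)\lesssim Z(\tau_0)$.

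Applying (2.12) to the data (2.6), we obtain

$$
N_k+\frac12=\frac{H_{\rm I}^2}{4m^2}\,\frac{\mathcal T(\kappa)}{\kappa}\left[1+O\Big(\frac{k^2+k_\star^2}{k_e^2}+\delta_{\rm I}\Big)\right]. \tag{2.13}
$$

#### 2.2.1 Heavy vector: $H_{\rm rh}<m\ll H_{\rm I}$

Let $\mathcal T_w$ be the transfer function of a universe in which $a\propto\tau^p$ forever. The regular solutions in the two backgrounds coincide until $\tau_{\rm rh}$, where $\xi\le2H_{\rm rh}/m$. By (2.9), for every $k$,

$$
\frac{m-H_{\rm rh}}{m+H_{\rm rh}}\le\frac{\mathcal T}{\mathcal T_w}\le\frac{m+H_{\rm rh}}{m-H_{\rm rh}} . \tag{2.14}
$$

To find $\mathcal T_w$, put $\Lambda=k_\star p^{\sigma-1}$, $x=\Lambda\tau$ and $E=k^2/\Lambda^2=p^{2-2\sigma}\kappa^2$. Then $M=\Lambda x^p$, and (2.3) becomes

$$
\chi_{xx}+\Big[E+x^{2p}-\frac{p(p+1)}{x^2}\Big]\chi=0 . \tag{2.15}
$$

The regular solution is an $E$-independent multiple of the solution $u\simeq x^{p+1}$, which is entire in $E$. By Liouville–Green theory [9, 11] there is another solution, also entire in $E$, with

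$$
\psi\simeq x^{-p/2}\exp\Big(i\sigma x^{p+1}+\frac{iE}2\int_1^x\frac{dx'}{x'^p}\Big),\qquad x\to\infty,\quad0\le\arg x\le\frac{\pi\sigma}2 .
$$

Terms of order $E^2$ in the exponent decay because $p>1/3$. For real $E$, expanding $u$ in $\psi$ and $\psi^*$ shows that $\mathcal T_w\propto|F(E)|^2$, where $F$ is the Wronskian of $u$ and $\psi$.

On the ray $x=e^{i\pi\sigma/2}r$ the solution $\psi$ decays, and (2.15) reads

$$
\hat h\chi=e^{i\pi\sigma}E\,\chi,\qquad \hat h=-\frac{d^2}{dr^2}+\frac{p(p+1)}{r^2}+r^{2p}.
$$

The operator $\hat h$ is self-adjoint on the half-line, with simple eigenvalues $0<E_0<E_1<\dots$. Thus $F$ has simple zeros at $e^{-i\pi\sigma}E_n$ and no others.

To bound the growth of $F$, evaluate the Wronskian at $r=(2|E|)^{1/2p}$ for large $|E|$. Beyond this point there are no turning points, and the Liouville–Green approximation to $\psi$ holds uniformly. Up to this point $u$ grows at most as $\exp O(|E|^{1/2}r)$. Hence

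$$\ln|F|\lesssim|E|^{(p+1)/2p}+|E|\ln|E| ,$$

so $F$ has order less than two. Hadamard's factorization theorem now gives the spectrum:

$$
\boxed{\;\mathcal T_w=A_w\,e^{-c_wE}\prod_{n=0}^\infty\Big(1-\frac{2E\cos\pi\sigma}{E_n}+\frac{E^2}{E_n^2}\Big)e^{2E\cos(\pi\sigma)/E_n}\;} \tag{2.16}
$$

The two constants are fixed by the behavior at $E=0$.

**Long wavelengths.** Let $t=\sigma x^{p+1}$ and $\alpha=1-\sigma/2$. At $k=0$ we have $Z=M$, and the regular solution is $X=\Gamma(\alpha)(t/2)^{1-\alpha}J_{\alpha-1}(t)$. Its large-$t$ amplitude gives

$$
A_w=\frac1\pi\,\Gamma\Big(1-\frac\sigma2\Big)^2\Big(\frac2{1-\sigma}\Big)^{1-\sigma}. \tag{2.17}
$$

At $E=0$, Eq. (2.15) is solved by $u_0=\sqrt x\,J_\alpha(t)$ and $v_0=\sqrt x\,Y_\alpha(t)$, with Wronskian $2/(\pi\sigma)$. To first order in $E$, the regular solution $u_0$ changes by

$$
\frac{\pi\sigma E}2\Big[u_0\int_0^xu_0v_0\,dx-v_0\int_0^xu_0^2\,dx\Big].
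$$

The second term does not affect $I(\infty)$ at this order. Its coefficient is $o(t)$, while the cross term of $u_0$ and $v_0$ in $I$ is $O(1/t)$. The derivative $\partial_E$ commutes with the late-time limit, because $\partial_E\hat I'=O(x^{-p-1})$ is integrable. Therefore $c_w=-\pi\sigma\int_0^\infty u_0v_0\,dx$.

We use $x\,dx=\sigma^{1-2\sigma}t^{2\sigma-1}dt$ and the following consequence of the Weber–Schafheitlin integral [12], valid for $0<\sigma<1$:

$$
\int_0^\infty t^{2\sigma-1}J_\alpha Y_\alpha\,dt=-\frac{\Gamma(\sigma)\Gamma(\alpha+\sigma)}{2\sqrt\pi\,\Gamma(\frac12+\sigma)\Gamma(1+\alpha-\sigma)} .
$$

The result is

$$
c_w=\frac{\sqrt\pi}2\,\sigma^{2-2\sigma}\,\frac{\Gamma(\sigma)\,\Gamma(1+\frac\sigma2)}{\Gamma(\frac12+\sigma)\,\Gamma(2-\frac{3\sigma}2)} . \tag{2.18}
$$

For $p>1$ this is a form of the known sum rule for $\sum_n1/E_n$ (see [13]).

**Short wavelengths.** Fix $y=k\tau$ and let $\kappa\to\infty$. Then $M/k\to0$, $\xi\to2p/y$, and $(X,\Pi/Z)\to(\varphi,\varphi_y)$, where

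$$
\varphi_{yy}+\frac{2p}y\varphi_y+\varphi=0,\qquad \varphi=\Gamma(p+\tfrac12)\Big(\frac2y\Big)^{p-\frac12}J_{p-\frac12}(y). \tag{2.19}
$$

By (2.9), for any $y>p$ the limit points of $\kappa^{2p+1}\mathcal T_w$ lie between the two values

$$(y/p)^{2p}\,\frac{\varphi^2+\varphi_y^2+2p\varphi\varphi_y/y}{1\pm p/y}.$$

Letting $y\to\infty$ gives

$$
\lim_{\kappa\to\infty}\kappa^{2p+1}\mathcal T_w=B_w=\frac1\pi\,\Gamma(p+\tfrac12)^2\Big(\frac2p\Big)^{2p}, \tag{2.20}
$$

uniformly for $p$ in compact subsets of $(0,\infty)$. The same Bessel factor is familiar from inflationary gravitational waves [14]. For comparison, the heavy-vector estimate in (1.2) amounts to taking $\mathcal T_w=\min(1,\kappa^{-2p-1})$.

#### 2.2.2 Light vector: $m<H_{\rm rh}$

For $p=1$, $\hat h$ is a radial harmonic oscillator with $E_n=4n+5$. Also $E=\kappa^2$, $c_{1/3}=\pi/4$ and $A_{1/3}=2\Gamma(\frac34)^2/\pi$. The product in (2.16) equals $\Gamma(\frac54)^2/|\Gamma(\frac54+\frac{iE}4)|^2$. Using $\Gamma(\frac34)\Gamma(\frac54)=\pi/\sqrt8$, we find

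$$
\boxed{\;\mathcal T_{1/3}(\kappa)=\frac\pi4\,\frac{e^{-\pi\kappa^2/4}}{\big|\Gamma(\frac54+\frac{i\kappa^2}4)\big|^2}=\frac1{\sqrt{2\pi}}\int_0^\pi\sqrt{\sin u}\;e^{-\kappa^2u/2}\,du\;} \tag{2.21}
$$

The second equality is Cauchy's beta integral [12, §5.12]. As a check, Stirling's formula gives $\mathcal T_{1/3}\simeq\kappa^{-3}$, in agreement with the independent result (2.20).

We now include the preceding reheating era. Let $\epsilon=k_\star/k_{\rm rh}=\sqrt{m/H_{\rm rh}}$. For $k<k_{\rm rh}$, apply (2.12) in a purely radiation-dominated background with $\tau_0=\tau_{\rm rh}$. This gives

$$
\mathcal T=\mathcal T_{1/3}\,\big[1+O\big(\epsilon^2(1+\kappa^2)\big)\big]. \tag{2.22}
$$

Next fix $y=k\tau_{\rm rh}=p\epsilon\kappa$ and let $\epsilon\to0$. As in the derivation of (2.20), the mode can be treated as massless until it is deep inside the horizon. During reheating it is given by (2.19). Afterwards $(aX)''+k^2aX=0$, so $W=(aX)'^2+k^2(aX)^2$ is conserved and $I\to m^2W/k^3$. Evaluating $W$ at $\tau_{\rm rh}$ and using $m\,a_{\rm rh}k_{\rm rh}=k_\star^2$, we get

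$$
\kappa^3\mathcal T\to R(y)=\Big(\varphi+\frac yp\varphi_y\Big)^2+\frac{y^2}{p^2}\varphi^2 . \tag{2.23}
$$

## 3 Relic abundance

Insert (2.13) into (2.2), and write $k_>=\max(k_\star,k_{\rm rh})$. By (2.11), $\kappa^2\mathcal T\asymp(k_\star/k_>)(k_>/k)^{2p-1}$ for $k>k_>$. The subtracted vacuum term is of the same order as the integral of this tail beyond $k_e$. Integrating the error terms of (2.13) against (2.11), we find

$$
\mathcal C=\int_0^\infty\kappa\,\mathcal T\,d\kappa+O\Big(\frac{k_\star}{k_>}\Big(\frac{k_>}{k_e}\Big)^{\beta}\Big) \tag{3.1}
$$

for any fixed $0<\beta<\min(2,2p-1)$. The implied constant may also depend on $\beta$.

### Number density of the heavy vector

Since $k_\star/k_e=(m/H_{\rm I})^\sigma$, Eqs. (2.14) and (3.1) give

$$
\mathcal C=C(w)+O\Big(\frac{H_{\rm rh}}m\Big)+O\Big(\Big(\frac m{H_{\rm I}}\Big)^{\sigma\beta}\Big),\qquad C(w)=\int_0^\infty\kappa\,\mathcal T_w\,d\kappa , \tag{3.2}
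$$

with $\mathcal T_w$ given by (2.16).

To study the ends of the range of $w$, we need a bound that is uniform in $p$. The lower bound in (2.10) gives $X^2\le\exp[-k^2\tau^2/(2p+1)]$ up to $\tau_k$, and $k\tau_k\ge p\kappa/\sqrt{1+\kappa^2}$. The ratio $I/Z$ never increases, so $I(\infty)\le3I(\tau_1)\le6Z(\tau_1)X(\tau_k)^2$.

At $\tau_1$ we have $Z\le M\le2k_\star$. We also have $\mathcal H\ge k/2$ there, which implies $Z\le M^2/k\le k_\star(2/\kappa)^{2p}/\kappa$. Altogether,

$$
\mathcal T_w\le12\min\big\{1,(2/\kappa)^{2p+1}\big\}\exp\Big[-\frac{p^2\kappa^2}{(2p+1)(1+\kappa^2)}\Big]. \tag{3.3}
$$

**The limit $w\to1$.** Here $p\to\frac12$. By (3.3), any bounded range of $\kappa$ gives a bounded contribution to $C$. The uniform limit (2.20) then gives $(2p-1)C\to4/\pi$, that is,

$$
C(w)\simeq\frac4\pi\,\frac{1+3w}{3(1-w)} . \tag{3.4}
$$

**The limit $w\to-1/3$.** Here $p\to\infty$. Put $\kappa^2=z/p$ with $z$ fixed. Then $A_w\to2/\pi$, $c_wE\to z/2$ and $E\le pz$.

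For $p\ge5$, the tangent to $r^{2p}$ as a function of $r^2$ with slope $p^2$ gives $r^{2p}\ge p^2(r^2-\frac32)$. Comparison with a radial harmonic oscillator then shows that

$$E_n\ge p(4n+2p+3)-\tfrac32p^2>p\,(4n+p/2).$$

Hence $\sum_n(E/E_n)^2\to0$, the product in (2.16) tends to one, and $\mathcal T_w\to(2/\pi)e^{-z/2}$. By (3.3), $\mathcal T_w\le12e^{-z/15}$ for $\kappa\le2$, while the region $\kappa>2$ contributes an exponentially small amount. Dominated convergence gives

$$
C(w)\simeq\frac1{2p}\int_0^\infty\frac2\pi e^{-z/2}dz=\frac{1+3w}\pi . \tag{3.5}
$$

The coefficient vanishes in this limit, whereas (1.2) tends to $1/2$. Physically, $k/aH$ grows so slowly that modes near $k_\star$ are strongly damped before they re-enter the horizon.

**Matter-dominated reheating.** For $w=0$, Appendix A shows that

$$
0.358<C(0)<0.400 , \tag{3.6}
$$

to be compared with $5/6$ in (1.2).

The right-hand side of (3.4) also reproduces (3.5), so it is asymptotically exact at both ends. The ratio of $C(w)$ to it lies between $0.84$ and $0.95$ at $w=0$, and is $0.928$ at $w=1/3$ by (3.8) below. This makes (3.4) a natural interpolation formula, although we have not bounded its error at other values of $w$.

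### Number density of the light vector

We split the integral in (3.1) as

$$
\int_0^\infty\kappa\,\mathcal T\,d\kappa=C(\tfrac13)+p\epsilon\int_0^\infty\kappa^3\big(\mathcal T-\mathcal T_{1/3}\big)\frac{dy}{y^2},\qquad y=p\epsilon\kappa . \tag{3.7}
$$

In the first term, the integral representation (2.21) makes the momentum integral Gaussian:

$$
\boxed{\;C(\tfrac13)=\frac1{\sqrt{2\pi}}\int_0^\pi\frac{\sqrt{\sin u}}u\,du\simeq1.1815\;} \tag{3.8}
$$

The decimal value is obtained in Appendix B.

In the second term, the region $\kappa<1$ contributes $O(\epsilon^2)$ by (2.22). For $\kappa>1$ and $y<p$ the integrand is bounded, again by (2.22). For $y>p$ it is $O(y^{-2}+y^{-2p})$ by (2.11). We may therefore take the limit (2.23) under the integral. As $\epsilon\to0$,

$$
\mathcal C=C(\tfrac13)+\big[K(w)+o(1)+O(\gamma^{2\sigma\beta})\big]\sqrt{\frac m{H_{\rm rh}}},\qquad K=p\int_0^\infty\frac{R-1}{y^2}\,dy . \tag{3.9}
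$$

To evaluate $K$, let $S_0=\int_0^\infty\varphi^2dy$ and $S_1=\int_0^\infty\varphi_y^2\,dy$. Integration by parts and (2.19) give

$$
\int_0^\infty\frac{\varphi^2-1}{y^2}\,dy=2\int_0^\infty\frac{\varphi\varphi_y}y\,dy=\frac{S_1-S_0}p ,
$$

so $K=[(p+2)S_1-pS_0]/p$. Poisson's representation is $\varphi=\int_{-1}^1(1-s^2)^{p-1}e^{isy}ds/{\rm B}(\frac12,p)$, where ${\rm B}$ is the beta function. Plancherel's theorem then yields

$$
S_0=\frac{\pi\,{\rm B}(\frac12,2p-1)}{{\rm B}(\frac12,p)^2},\qquad S_1=\frac{S_0}{4p-1}.
$$

Therefore

$$
\boxed{\;K(w)=\sqrt\pi\,\frac{(1-p)(2p+1)}p\,\frac{\Gamma(2p-1)\,\Gamma(p+\frac12)^2}{\Gamma(2p+\frac12)\,\Gamma(p)^2}\;} \tag{3.10}
$$

The correction vanishes at $w=1/3$, as it must. Softer reheating lowers the abundance and stiffer reheating raises it. In particular $K(0)=-3\pi/7$. The corresponding coefficient in (1.2) is $+1/3$, or $-2/3$ if one restores a term of the same order dropped in the last step of [4].

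### Present-day abundance

We assume that entropy is conserved after reheating, with entropy density $4M_{\rm Pl}^2H^2/T$ in the radiation era. Equation (1.1) then gives

$$
\Omega_Xh^2=\frac{s_0h^2}{\rho_c}\,\frac{\mathcal C\,H_{\rm I}^2}{32\pi^2M_{\rm Pl}^2}\times
\begin{cases}
T_{\rm rh}\,(m/H_{\rm rh})^{\frac{2w}{1+w}},& m>H_{\rm rh},\\[3pt]
\big(90/\pi^2g_*\big)^{1/4}\sqrt{M_{\rm Pl}\,m},& m<H_{\rm rh}.
\end{cases} \tag{3.11}
$$

We take $s_0=2891\,{\rm cm^{-3}}$, $\rho_c/h^2=1.054\times10^{-5}\,{\rm GeV\,cm^{-3}}$, $M_{\rm Pl}=2.435\times10^{18}$ GeV, and a constant $g_*=106.75$ while $H\sim m$. For $m\ll H_{\rm rh}$,

$$
\Omega_Xh^2=0.146\,\Big(\frac m{10\,\mu{\rm eV}}\Big)^{1/2}\Big(\frac{H_{\rm I}}{10^{14}\,{\rm GeV}}\Big)^2 . \tag{3.12}
$$

The mass that gives the observed abundance is $1.61$ times larger than with $\mathcal C=3/2$.

Published numerical calculations provide a check, although their backgrounds differ slightly from ours. The prefactor in (3.12) corresponds to about $0.155$ in [1]. It is $0.15$ in [7], once their Weyl factor is absorbed into $H_{\rm I}$. The estimate $\mathcal C=3/2$ would give $0.185$.

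For a heavy vector with $w=0$ and $H_{\rm rh}\ll m\ll H_{\rm I}$, Eq. (3.6) gives

$$
0.052<\Omega_Xh^2\,\Big(\frac{10^8\,{\rm GeV}}{T_{\rm rh}}\Big)\Big(\frac{10^{11}\,{\rm GeV}}{H_{\rm I}}\Big)^2<0.059 . \tag{3.13}
$$

## 4 Conclusions

We have replaced the piecewise estimate of the longitudinal vector spectrum by an exact transfer function. The corrections vanish when the mass is well separated from $H_{\rm I}$ and $H_{\rm rh}$. The leading powers of $m$, $H_{\rm I}$ and $\gamma$ found in [4] are confirmed, while the coefficient and its dependence on $w$ change:

| Quantity | Ref. [4] | This work |
|---|---|---|
| Light vector, leading term of $\mathcal C$ | $3/2$ | $1.1815$ |
| Light vector, coefficient of $\sqrt{m/H_{\rm rh}}$ | $\frac{1+3w}{3(1-w)}$ | $K(w)$, Eq. (3.10) |
| Heavy vector, $w\to-1/3$ | $1/2$ | $(1+3w)/\pi$ |
| Heavy vector, $w=0$ | $5/6$ | between $0.358$ and $0.400$ |
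| Heavy vector, $w=1/3$ | $3/2$ | $1.1815$ |
| Heavy vector, $w\to1$ | $\frac4{3(1-w)}$ | $\frac{16}{3\pi(1-w)}$ |

For a heavy vector at other values of $w$, the coefficient is the integral of the exact product (2.16), which we have not reduced to a closed form. The background is idealized, and we have not included transverse modes or modes with $k>k_e$. However, Eq. (2.12) requires only that a mode be frozen at the end of inflation. The same transfer function therefore multiplies any other frozen spectrum, including that of slow-roll inflation.

## A Bounds for matter-dominated reheating

For $w=0$ we have $p=2$ and $\sigma=\frac13$. Let $\Theta(E)=\mathcal T_0/A_0$. Equations (2.16)–(2.18) give

$$
C(0)=0.16740\int_0^\infty\Theta\,dE,\qquad \ln\Theta=-c_0E+\sum_ng(E/E_n),\qquad g(\lambda)=\lambda+\ln(1-\lambda+\lambda^2),
$$

where $c_0=3^{-4/3}\Gamma(\frac13)\Gamma(\frac76)/\Gamma(\frac56)\simeq0.50887$. By (2.20), the large-$E$ asymptote is $\Theta_\infty\simeq6.720\,E^{-5/2}$. We split the integral at $E=10$.

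**Eigenvalues.** For any $b>0$ we have $r^4\ge b^2r^2-b^4/4$, so $E_n\ge b(4n+7)-b^4/4$. Choosing $b^3=4n+7$ gives

$$E_n\ge\tfrac34(4n+7)^{4/3}>10 .$$

We sum the first three terms explicitly. By convexity, the rest are bounded by an integral starting at $4n+7=17$. This gives

$$\sum_nE_n^{-2}<0.0166,\qquad \sum_nE_n^{-3}<0.00125 .$$

The trial function $r^3e^{-br^2/2}$ with $b^3=9$ gives $E_0\le\frac{21}4\,9^{1/3}<10.93$.

**The range $E\le10$.** We have

$$g'(\lambda)=\lambda+\lambda^2\,\frac{2-\lambda}{1-\lambda+\lambda^2}.$$

On $[0,1]$ the fraction lies between $2-\lambda^2$ and $2.16$. Hence

$$\tfrac12\lambda^2+\tfrac7{15}\lambda^3\le g(\lambda)\le\tfrac12\lambda^2+0.72\,\lambda^3 .$$

Keeping only $n=0$ in the lower bound, we obtain

$$
-0.5089E+0.0041E^2+0.00035E^3\le\ln\Theta\le-0.5088E+0.0083E^2+0.0009E^3 .
$$

The lower bound gives

$$\int_0^{10}\Theta\,dE\ge\int_0^{10}e^{-0.5089E}\big(1+0.0041E^2+0.00035E^3\big)dE>2.031 .$$

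The upper polynomial is convex, so it lies below its chords. At $E=0,2,\dots,10$ its values are $0$, $-0.9772$, $-1.8448$, $-2.5596$, $-3.0784$ and $-3.358$. Integrating the exponentials of the five chords gives

$$\int_0^{10}\Theta\,dE<1.2764+0.5033+0.2259+0.1207+0.0804<2.207 .$$

**The range $E\ge10$.** With $y=\sqrt E\,x$, Eq. (2.15) becomes $\chi_{yy}+(1-6/y^2+y^4/E^3)\chi=0$. Without the last term, the solutions are Riccati–Bessel functions of order two. Their squared modulus is $q/y^2$, where $q=y^2+3+9/y^2$. Setting $\chi\propto\sqrt q\,V/y$ and $d\vartheta=y^2dy/q$ gives

$$
V_{\vartheta\vartheta}+\Omega^2V=0,\qquad\Omega^2=1+q^2/E^3 .
$$

Normalize the regular solution by $V\simeq\vartheta$ at the origin. Without the mass term it would be $\sin\vartheta$. Therefore $\Theta/\Theta_\infty$ is the late-time limit of $I_V=\Omega V^2+V_\vartheta^2/\Omega$.

On $0<y<\sqrt3$, the logarithm of $V^2+V_\vartheta^2$ changes by at most $E^{-3}\int_0^{\sqrt3}qy^2dy<24/E^3$. At $y=\sqrt3$ we have $q=9$. Passing from $V^2+V_\vartheta^2$ to $I_V$ there changes the logarithm by at most $\ln\Omega<41/E^3$.

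For $y>\sqrt3$ we use the identity (2.8) with $\omega=Z=\Omega$. In terms of $s=q/E^{3/2}$ and $z=3/y^2$,

$$
\xi=\frac{\Omega_\vartheta}{\Omega^2}=E^{-3/4}\Big(\frac s{1+s^2}\Big)^{3/2}\times2(1-z^2)\sqrt{1+z+z^2}.
$$

This vanishes at both ends of the interval. The function of $s$ has a single maximum and is at most $2^{-3/2}$. The function of $z$ also has a single maximum, since its derivative has the sign of $1-2z-5z^2-6z^3$. Its square is at most $4(1-z)(1+z)^2\le128/27$.

Both $s$ and $z$ are monotonic in $y$. Hence $0\le\xi\le\bar\xi=4E^{-3/4}/\sqrt{27}$, and the total variation of $\xi$ is at most $4\bar\xi$. Since $|d\ln\hat I|\le|d\xi|/(2-\bar\xi)$,

$$
\Big|\ln\frac\Theta{\Theta_\infty}\Big|\le\frac{65}{E^3}+\frac{4\bar\xi}{2-\bar\xi}\le0.36\,\Big(\frac{10}E\Big)^{3/4}.
$$

With $v=(10/E)^{3/4}$, the integral $\int_{10}^\infty\Theta\,dE$ lies between the two values $0.1417\int_0^12v\,e^{\mp0.36v}dv$. It is therefore between $0.111$ and $0.181$.

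Adding the two ranges gives $2.142<\int_0^\infty\Theta\,dE<2.388$, which is (3.6).

## B Evaluation of the light-vector constant

Write $\sin\pi s=\pi s(1-s^2)\,G(s^2)^2$. Euler's product for the sine gives

$$
G(z)=\exp\Big[-\sum_{j\ge1}\frac{\zeta(2j)-1}{2j}z^j\Big]=1-0.322467z+0.031412z^2-0.001843z^3+\dots
$$

This series converges for $|z|<4$, and the next coefficients are of order $10^{-5}$. Substituting $u=\pi s$ in (3.8) and integrating term by term, we find

$$
C(\tfrac13)=\frac{{\rm B}(\frac14,\frac32)}{2\sqrt2}\Big[1-\tfrac17(0.322467)+\tfrac5{77}(0.031412)-\tfrac3{77}(0.001843)+\dots\Big]\simeq1.23605\times0.95590\simeq1.1815 .
$$
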